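\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\spin}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Involutions and Seiberg-Witten invariants]{Involutions and the Seiberg-Witten invariants of hyperbolic four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Agol and Lin that there are closed arithmetic hyperbolic $4$-manifolds whose Seiberg-Witten invariants are all zero. On the Davis manifold, and on infinitely many of its covers, the antipodal map of the $120$-cell forces each invariant to equal its own negative.
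\end{abstract}

\maketitle

\section{Introduction}
LeBrun conjectured in \cite{LeBrun} that no closed hyperbolic $4$-manifold has a non-zero Seiberg-Witten invariant; see \cite{LM26} for a recent discussion. The first examples supporting the conjecture were found by Agol and Lin \cite[Theorem 1.1]{AL}. We reprove their result in the following explicit form.

\begin{theorem}\label{main}
There are closed arithmetic hyperbolic $4$-manifolds all of whose Seiberg-Witten invariants are zero. The Davis manifold $\D$ is one, and for every odd $n$ there is one that covers $\D$ with degree $n$.
\end{theorem}

The statement includes both orientations, all spin$^c$ structures, and all cohomology classes of the configuration space, including those that come from loops in the manifold.

The proof in \cite{AL} combines the gluing theorem of monopole Floer homology, an arithmetic $L$-space, and embedding and separability theorems for arithmetic lattices. Battista, Ferrari and Santoro \cite{BFS} made the $L$-space construction explicit, and Zhang \cite{Zhang} studied the number of examples. The case of $\D$ is a theorem of Lin and Martelli \cite{LM25}, who used the adjunction inequalities of $864$ surfaces and about a month of computer time.

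We use only the diffeomorphism invariance of the invariants. The antipodal map of the $120$-cell induces an involution of $\D$ with Lefschetz number $122$. This is also the sum of the Betti numbers of $\D$, so the involution acts on $H_i$ as $(-1)^i$. It therefore fixes every spin$^c$ structure, and a parity count shows that it changes the sign of every invariant.

The existence statement is proved in Sections \ref{criterion} and \ref{davis}. Section \ref{examples} is needed only to obtain infinitely many examples. No step requires a computer. Our examples are all commensurable, so we do not recover the further observations in \cite{AL} on other commensurability classes and on non-arithmetic manifolds.

Playing a diffeomorphism against the homology orientation is an idea that goes back to Donaldson's work on the $K3$ surface \cite{Donaldson}; L\"onne \cite{Lonne} used it for Seiberg-Witten invariants. The homology and the isometries of $\D$ were determined by Ratcliffe and Tschantz \cite{RT}, and fixed points of these isometries are studied in \cite{RRT,RT21}. What we add is the observation that the antipodal map alone forces the vanishing, and the covers of Section \ref{examples}.

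\section{A vanishing criterion from involutions}\label{criterion}
Let $X$ be a closed, connected, oriented smooth $4$-manifold with $b_2^+\geq2$. The space of irreducible configurations modulo gauge has cohomology ring
\[
\Lambda^*\big(H_1(X;\Z)/\mathrm{torsion}\big)\otimes\Z[U],
\]
where $H_1$ has degree $1$ and $U$ has degree $2$. A \emph{homology orientation} $o$ is an orientation of $H^1(X;\R)\oplus H^+(X;\R)$. Given $o$ and a spin$^c$ structure $\spin$, evaluating a homogeneous class $u$ of this ring on the moduli space gives the Seiberg-Witten invariant $\m_o(u|X,\spin)\in\Z$, which is linear in $u$. We need three standard properties (see \cite[Chapters 1 and 3]{KM} and \cite{OS}).
\begin{enumerate}
\item The invariant is zero unless $\deg u$ is the dimension of the moduli space. This dimension is $2\,\mathrm{ind}_{\mathbb C}-(1-b_1+b_2^+)$, where $\mathrm{ind}_{\mathbb C}$ is the complex index of the Dirac operator.
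\item Reversing $o$ changes the sign of the invariant.
\item If $f$ is an orientation-preserving diffeomorphism of $X$, then
\[
\m_{f^*o}(u|X,f^*\spin)=\m_o(f_*u|X,\spin),
\]
where $f_*$ acts in the usual way on $H_1$ and fixes $U$.
\end{enumerate}

\begin{prop}\label{vanishing}
Suppose that $H_1(X;\Z)$ is torsion-free and that $b_2^+\geq 2$ is even. If an orientation-preserving diffeomorphism $f$ acts as $-1$ on $H_1(X;\R)$ and as $+1$ on $H_2(X;\R)$, then every Seiberg-Witten invariant of $X$ is zero.
\end{prop}

\begin{proof}
By universal coefficients $H^2(X;\Z)$ is torsion-free. Hence $f$ acts trivially on it, and spin$^c$ structures are determined by their first Chern classes. So $f^*\spin\cong\spin$ for every $\spin$. We also have $f^*o=(-1)^{b_1}o$ and $f_*u=(-1)^{\deg u}u$. Properties (2) and (3) give
\[
(-1)^{b_1}\,\m_o(u|X,\spin)=(-1)^{\deg u}\,\m_o(u|X,\spin).
\]
By (1) we may assume that $\deg u\equiv 1+b_1+b_2^+\equiv 1+b_1 \pmod 2$. The two signs are then opposite, so the invariant is zero.
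\end{proof}

\begin{rmk}
For $b_1=0$ and $f=\mathrm{id}$ this is the parity argument recalled in \cite[\textsection 2]{AL}. The assumption that $b_2^+$ is even cannot be dropped, as the map $-1$ of the $4$-torus shows.
\end{rmk}

The hypotheses can be checked by counting. Write $L(f)$ for the Lefschetz number of $f$.

\begin{cor}\label{count}
Let $f$ be an orientation-preserving smooth involution of a closed oriented hyperbolic $4$-manifold $X$. Suppose that $H_1(X;\Z)$ can be generated by $g$ elements and that
\[
L(f)\geq\chi(X)+4g.
\]
Then $H_1(X;\Z)\cong\Z^g$ and $b_2^+=\chi(X)/2+g-1$. If this number is even and positive, then every Seiberg-Witten invariant of $X$ is zero, for either orientation.
\end{cor}

\begin{proof}
The eigenvalues of $f$ on homology are $\pm1$, so
\[
L(f)\leq\sum_i b_i=\chi(X)+4b_1\leq\chi(X)+4g.
\]
Both inequalities must be equalities. The first then says that $f$ acts on $H_i(X;\R)$ as $(-1)^i$. The second says that $b_1=g$, so $H_1(X;\Z)$ is free. A hyperbolic $4$-manifold has signature zero \cite{Chern}, so $b_2^+=b_2/2=\chi(X)/2+g-1$ for either orientation. Now apply Proposition \ref{vanishing}.
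\end{proof}

\section{The antipodal map of the Davis manifold}\label{davis}
We begin with some classical facts about the $120$-cell \cite{Coxeter}. Put $\tau=(1+\sqrt5)/2$. Let $\Phi\subset S^3$ be the set of $120$ vertices of the $600$-cell, which we call \emph{roots}. They are the even permutations of
\[
(\pm1,0,0,0),\qquad \tfrac12(\pm1,\pm1,\pm1,\pm1),\qquad \tfrac12(\pm\tau,\pm1,\pm\tau^{-1},0).
\]
Two roots are \emph{adjacent} if they make an angle $\pi/5$. The great circle through two adjacent roots contains ten equally spaced roots, and we call this set a \emph{decagon}. The $120$-cell
\[
P=\{p\in\R^4:\langle p,w\rangle\leq1\text{ for all }w\in\Phi\}
\]
has a dodecahedral facet $F_w$ for each root $w$, and two distinct facets meet exactly when their roots are adjacent. The reflections $r_w$ in the hyperplanes $w^\perp$ generate the symmetry group of $P$, which is transitive on $\Phi$. Every edge of $P$ is parallel to a root.

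The reflection $r_w$ maps $F_w$ to $F_{-w}$, and on $F_w$ it agrees with a Euclidean translation. The \emph{Davis manifold} $\D$ is the quotient of $P$ by these maps. We use the following facts from \cite{Davis} (see also \cite{RT}). Realizing $P$ as the regular hyperbolic $120$-cell with dihedral angles $2\pi/5$ makes $\D$ a closed orientable hyperbolic manifold, and $\pi_1(\D)$ has finite index in the Coxeter simplex group $[5,3,3,5]$. The faces of $P$ give a cell decomposition of $\D$ with $1,60,144,60,1$ cells in dimensions $0,\dots,4$. In particular $\chi(\D)=26$.

It is well known that $\D$ is arithmetic. Indeed, $[5,3,3,5]$ is a lattice contained in $O(q;\Z[\tau])$, where
\[
q=x_0^2+\dots+x_4^2-\tau x_0x_1-x_1x_2-x_2x_3-\tau x_3x_4
\]
has signature $(4,1)$. The Galois conjugate of $q$ is positive definite, because the conjugate of $\tau$ has absolute value less than $1$.

The map $p\mapsto-p$ commutes with every $r_w$. It therefore induces an orientation-preserving isometric involution $\iota$ of $\D$, which permutes the cells.

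\begin{lemma}\label{lefschetz}
The involution $\iota$ preserves each cell of dimension $0,1,3$ or $4$, and no $2$-cell. Its Lefschetz number is $122$.
\end{lemma}

\begin{proof}
The claim is clear in dimensions $0$, $3$ and $4$. Faces of $P$ are identified only by translations. The edges of $P$ have $60$ directions, one for each pair $\pm w$ of roots, and $\D$ has $60$ edges. So two edges of $P$ are identified exactly when they are parallel, and $\iota$ preserves every edge of $\D$. A regular pentagon is not a translate of its negative, so no $2$-cell is preserved.

On an invariant $k$-cell, $\iota$ is an affine map with linear part $-1$, and so has degree $(-1)^k$. Each invariant cell thus contributes $+1$ to the Hopf trace formula, and $L(\iota)=1+60+60+1$.
\end{proof}

Ratcliffe and Tschantz \cite{RT} showed that $H_1(\D;\Z)\cong\Z^{24}$, and with this Corollary \ref{count} already applies. We only need to know that $24$ generators suffice, and we prove this directly.

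The dual cell decomposition of $\D$ has one vertex, the center of $P$. Its edges are the loops $[w]$ that leave $P$ through $F_w$ and return through $F_{-w}$, with $[-w]=-[w]$. Let $w_0,\dots,w_9$ be a decagon in cyclic order, so that $w_{j+5}=-w_j$. The reflection $r_{w_0}$ sends $F_{w_0}\cap F_{w_1}$ to $F_{w_4}\cap F_{w_5}$. Hence the boundary of the corresponding dual $2$-cell leaves $P$ successively through the facets of
\begin{equation}\label{cycle}
w_0,\quad w_4,\quad w_8=-w_3,\quad w_2,\quad w_6=-w_1.
\end{equation}
Thus the classes $\theta(w)=[w]$ generate $H_1(\D;\Z)$ and satisfy
\begin{equation}\label{relations}
\begin{gathered}
\theta(-w)=-\theta(w),\\
\theta(w_0)-\theta(w_1)+\theta(w_2)-\theta(w_3)+\theta(w_4)=0
\end{gathered}
\end{equation}
for every root $w$ and any five consecutive roots $w_0,\dots,w_4$ of a decagon.

Fix a root $v$. The other roots $w$ with $\langle w,v\rangle\geq0$ lie in four layers:
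\[
\begin{array}{c|c|l}
\text{layer}&2\langle w,v\rangle&\text{vertices of}\\ \hline
I=I(v)&\tau&\text{an icosahedron}\\
J=J(v)&1&\text{a dodecahedron}\\
K=K(v)&\tau^{-1}&\text{an icosahedron}\\
E=E(v)&0&\text{an icosidodecahedron.}
\end{array}
\]
The edges of $I$ and $J$ join adjacent roots. Along a decagon we have $w_{j-1}+w_{j+1}=\tau w_j$, and this determines the layers of five consecutive roots:
\begin{itemize}
\item[(i)] a decagon through an edge of $I$ reads $E,J,I,I,J$;
\item[(ii)] a decagon through an edge of $J$ reads $E,K,J,J,K$;
\item[(iii)] a decagon through $v$ reads $K,I,v,I,K$.
\end{itemize}

\begin{lemma}\label{generators}
Let $\theta$ be a function from $\Phi$ to an abelian group satisfying \eqref{relations}, and let $v$ be a root. Then the subgroup generated by $\theta(\Phi)$ is generated by the twelve elements $\theta(x)$ with $x\in I(v)$, together with twelve others.
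\end{lemma}

\begin{proof}
The $15$ pairs $\pm w$ in $E$ lie on six decagons. Each pair lies on two of them, and any two of them share exactly one pair. Fix one such decagon $C$. As the twelve other elements, take the values of $\theta$ at one root from each of the ten pairs in $E\setminus C$, at one root of $J$, and at one root of $K$. Passing to the quotient by all $24$ elements, we must show that $\theta=0$.

Each pair on $C$ lies on a second decagon in $E$, whose other four pairs are not on $C$. So $\theta$ vanishes on $E$.

The decagons of type (i) now give $\theta(y)=\theta(y')$ for their two roots $y,y'\in J$. These roots make an angle $3\pi/5$, which in the dodecahedron $J$ means that $y'$ is opposite to a neighbor of $y$. By symmetry all such pairs occur. Applying this twice, we see that $\theta$ agrees at the two ends of any edge path of length two in $J$. The edge graph of $J$ is connected and has odd cycles, so $\theta$ is constant on $J$, hence zero.

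The same argument applies to the icosahedron $K$, using the decagons of type (ii). Their two roots in $K$ again make an angle $3\pi/5$, so again one is opposite to a neighbor of the other. Thus $\theta$ vanishes on $K$. Finally, (iii) gives $\theta(v)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\D$]
By Lemma \ref{generators}, $H_1(\D;\Z)$ is generated by $24$ elements. By Lemma \ref{lefschetz}, $L(\iota)=122=26+4\cdot24$. The number $26/2+24-1=36$ is even and positive, so Corollary \ref{count} applies.
\end{proof}

\section{Further examples}\label{examples}
Let $n$ be odd. Consider the involutions
\[
\alpha=(1\ 2)(3\ 4)\cdots(n-2\ \ n-1),\qquad \beta=(2\ 3)(4\ 5)\cdots(n-1\ \ n)
\]
of $\{1,\dots,n\}$, whose product is an $n$-cycle. Put $v_\alpha=(1,0,0,0)$ and $v_\beta=(0,1,0,0)$. Give each root $w$ a \emph{label} $\pi_w$, equal to $\alpha$ if $w\in\pm I(v_\alpha)$, to $\beta$ if $w\in\pm I(v_\beta)$, and to $1$ otherwise. Let $\D_n$ be obtained from $n$ copies of $P$, called \emph{sheets}, by gluing $F_w$ in sheet $k$ to $F_{-w}$ in sheet $\pi_w(k)$ via $r_w$.

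A root of $I(v)$ lies on six decagons, five of type (i) and one of type (iii). Also, the sequence \eqref{cycle} visits the five pairs $\pm w_j$ in cyclic order. So, read from a suitable starting point, its labels consist of
\begin{itemize}
\item at most one \emph{block} $\alpha\alpha$ or $\alpha1\alpha$,
\item at most one block $\beta\beta$ or $\beta1\beta$,
\item trivial labels outside the blocks.
\end{itemize}
The roots $\pm v_\alpha$ and $\pm v_\beta$ occur exactly as the middle letters of the blocks $\alpha1\alpha$ and $\beta1\beta$, respectively. In particular the product of the labels along \eqref{cycle} is trivial. The labels therefore define a transitive action of $\pi_1(\D)$, and $\D_n$ is the associated connected cover. It is a closed arithmetic hyperbolic manifold with $\chi(\D_n)=26n$.

Since $\pi_{-w}=\pi_w$, the antipodal maps of the sheets fit together into an orientation-preserving involution $\iota_n$ of $\D_n$ covering $\iota$.

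\begin{lemma}\label{covergenerators}
The group $H_1(\D_n;\Z)$ can be generated by $12n+12$ elements.
\end{lemma}

\begin{proof}
Let $A\cong H_1(\D_n;\Z)\oplus\Z^{n-1}$ be the first homology of $\D_n$ relative to the centers of the sheets. It is generated by the dual edges $[w,k]$ leaving sheet $k$ through $F_w$, and $[-w,k]=-[w,\pi_w(k)]$. Start the loop \eqref{cycle} at a point chosen as above, and lift it to sheet $k$. The lift stays in sheet $k$, except that in each block it visits sheet $\alpha(k)$ or $\beta(k)$ and returns. Call the resulting relation in $A$ the \emph{$k$-th relation} of the decagon. Put
\[
\delta(w,k)=[w,k]+[-w,k]=[w,k]-[w,\pi_w(k)].
\]
Then $\delta(-w,k)=\delta(w,k)=-\delta(w,\pi_w(k))$, and $\delta(w,k)=0$ if $\pi_w(k)=k$.

Let $x,x'$ span an edge of $I(v_\alpha)$. Add the $k$-th relation of their decagon to its image under $\iota_n$. This gives
\begin{equation}\label{delta}
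\delta(x,k)-\delta(x',k)=\pm\big(\delta(y,k)-\delta(y',k)\big),
\end{equation}
where $y,y'\in I(v_\beta)$ come from the $\beta$-block; if there is no such block, the right side is zero. The same holds with $\alpha$ and $\beta$ exchanged.

For each $k<n$ choose one root $w$ with $\pi_w(k)=k+1$, and let $\bar A$ be the quotient of $A$ by the corresponding $n-1$ elements $\delta(w,k)$. We claim, by induction on $k$, that every $\delta(w,k)$ vanishes in $\bar A$. One of the two involutions, say $\beta$, fixes $k$ or sends it to $k-1$. So $\delta(y,k)=0$ for all $y\in I(v_\beta)$. By \eqref{delta}, $\delta(x,k)$ is then constant on the icosahedron $I(v_\alpha)$. This constant is zero, because either $\alpha(k)=k$, or $\alpha(k)=k+1$ and we have divided by one of these elements. This proves the claim.

So in $\bar A$ we have $[w,k]=[w,\pi_w(k)]=-[-w,k]$. Define $\theta_k(w)=[w,k]$, except that
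\[
\theta_k(\pm v_\alpha)=[\pm v_\alpha,\alpha(k)],\qquad \theta_k(\pm v_\beta)=[\pm v_\beta,\beta(k)].
\]
The $k$-th relations say that $\theta_k\colon\Phi\to\bar A$ satisfies \eqref{relations}, and the images of the $\theta_k$ generate $\bar A$. For $k\geq2$, the functions $\theta_k$ and $\theta_{k-1}$ agree on $I(v_\alpha)$ or on $I(v_\beta)$. By Lemma \ref{generators}, $\bar A$ is generated by $24+12(n-1)$ elements. Hence $A$ is generated by $(12n+12)+(n-1)$ elements, and the lemma follows from the structure theorem for finitely generated abelian groups.
\end{proof}

\begin{lemma}\label{coverlefschetz}
We have $L(\iota_n)\geq74n+48$.
\end{lemma}

\begin{proof}
As in Lemma \ref{lefschetz}, $L(\iota_n)$ is the number of invariant cells. Each of the $122$ invariant cells of $\D$ has an invariant lift, because $n$ is odd. It is therefore enough to find $74$ cells all of whose lifts are invariant. The $4$-cell and the $60-24=36$ three-cells with trivial label have this property. We show that $36$ edges and the vertex also have it.

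Call an edge of $P$ \emph{good} if it is not parallel to a root of $K(v_\alpha)\cup K(v_\beta)$. At least $36$ of the $60$ directions are good. Let $e$ be a good edge. Choose a sequence of facet identifications carrying $e$ to $-e$, and let $\pi$ be the product of their labels. Then $\iota_n$ permutes the $n$ lifts of $e$ by $\pi^{-1}$, so $\pi^2=1$. We will show that $\alpha$ and $\beta$ each occur an even number of times in the sequence. Then $\pi$ is a power of the $n$-cycle $\alpha\beta$, and since $n$ is odd, $\pi=1$.

Let $v=v_\alpha$, and \emph{mark} the edges of $P$ that meet $F_v\cup F_{-v}$. The marking is invariant under $p\mapsto -p$. The map $r_w$ sends an edge of $F_w$ to the negative of the opposite edge of $F_w$. So it changes the marking precisely when just one of these two opposite edges is marked. If $w=\pm v$, all edges of $F_w$ are marked. If $w$ is neither $\pm v$ nor in $\pm I(v)$, none is. If $w\in\pm I(v)$, the marked edges of $F_w$ are the ten that meet one pentagonal face. The ten edges opposite to these are unmarked, and the remaining ten form an equatorial zigzag.

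The zigzag edges are parallel to roots of $K(v)$, so they are not good. Indeed, up to symmetry such an edge lies in the three facets with roots
\[
\tfrac12(\tau,1,\tau^{-1},0),\qquad \tfrac12(\tau,1,-\tau^{-1},0),\qquad \tfrac12(1,\tau,0,\tau^{-1}),
\]
and these are orthogonal to $\frac12(\tau^{-1},-1,0,\tau)\in K(v)$. All edges in our sequence are parallel to $e$, so the marking changes exactly at the steps labelled $\alpha$. As $e$ and $-e$ have the same marking, the number of these steps is even. The same argument applies to $\beta$.

For the vertex, consider the pentagon $F_{v_\alpha}\cap F_x$ with $x=\frac12(\tau,\tau^{-1},0,1)$. A root parallel to it has the form $(0,s,t,-s/\tau)$. Here $|s|\neq\tau^{-1}/2$, since no root has a coordinate $\pm\tau^{-2}/2$. So the five edges of the pentagon are good. In each sheet, $\iota_n$ therefore reverses these five edges, and so sends each vertex of the pentagon to the next. Thus $\iota_n^5=\iota_n$ fixes these vertices, and every lift of the vertex of $\D$ is invariant.
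\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
We have $74n+48=26n+4(12n+12)$. By Lemmas \ref{covergenerators} and \ref{coverlefschetz}, Corollary \ref{count} applies to $\D_n$ with $g=12n+12$. It gives $b_2^+(\D_n)=25n+11$, which is even and positive because $n$ is odd. Hence all the Seiberg-Witten invariants of $\D_n$ are zero.
\end{proof}

\section{Conclusion}
The argument leaves open the following questions.
\begin{enumerate}
\item Does Corollary \ref{count} apply to a closed hyperbolic $4$-manifold that is not commensurable with $\D$?
\item Every odd degree cover of $\D$ has signature zero and $\chi\equiv2\pmod4$, so all its moduli spaces have odd dimension. Do its invariants always vanish? The dimension alone does not decide this, since $K3\,\#\,(S^1\times S^3)$ has a non-zero invariant of degree one \cite{OS}.
\end{enumerate}

\end{document}
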